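\documentclass[aps,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lc}{\mathring{\nabla}}

\begin{document}

\title{The Cauchy Problem for Gravity with Torsion and Non-Metricity: Constraints and Hyperbolicity with Dynamical Hypermomentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that Metric-Affine General Relativity (MAGR), coupled to an unconstrained hyperfluid with dynamical spin, shear, and dilation, has a locally well-posed Cauchy problem in Sobolev spaces. The data are given on a closed 3-manifold and need no symmetry. They satisfy four constraints and two explicit algebraic inequalities. The proof rests on a (3+1) decomposition of the coupled principal part, which reduces the two gravitational modes and the sound mode to a $3\times3$ system with positive energy. We also show that non-zero spin makes at least two of these modes faster than light. For a fluid with spin only, the characteristic polynomial factorizes, and the hyperbolicity bound is sharp on the Friedmann solutions: just beyond it the linearized problem is ill-posed, and this happens before the torsion bounce. The existence theorem extends to the non-degenerate branches of Metric-Affine $f(\mathcal R)$-gravity.
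\end{abstract}
\maketitle

\section{Introduction}

General Relativity (GR) makes predictions because its initial data determine a spacetime \cite{CB}. The same should be asked of its modifications. In Metric-Affine Gravity the connection is independent of the metric, and matter produces torsion and non-metricity through its hypermomentum \cite{HMMN}. The simplest such theory, Metric-Affine General Relativity (MAGR), takes the Ricci scalar of this connection as its Lagrangian.

The (3+1) form of MAGR was obtained by Ariwahjoedi, Suroso, and Zen \cite{ASZ1,ASZ2}. They generalized the Gauss-Codazzi-Mainardi equations, decomposed the field equations, and found time derivatives in the energy and momentum equations, which in GR are constraints. They left the Cauchy problem open. Further Gauss-Codazzi relations with non-metricity, and a Hamiltonian analysis of symmetric teleparallel gravity, are given in \cite{CS}.

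The initial value problem has been studied for $f(\mathcal R)$-gravity with a fluid that has no hypermomentum \cite{CV}, and for Poincar\'e gauge theory in vacuum \cite{Dimakis}. Symmetric hyperbolic spin fluids are known on a fixed background \cite{AGSS}. The closest result to ours is due to Luz and Mena \cite{LM}, who proved local well-posedness for Einstein-Cartan theory. Their connection is metric, their matter sources are prescribed functions on spacetime, and their data lie in general in Gevrey classes.

In this article, the connection has both torsion and non-metricity, the sources obey their own equations of motion, and the data lie in Sobolev spaces. The matter is the unconstrained hyperfluid of Obukhov \cite{Obukhov}. To our knowledge, no well-posedness theorem was known for this system, even when the fluid carries only spin. The difficulty is that the Einstein equation contains first derivatives of the fluid variables, while the Euler equation contains the Riemann tensor. Both couplings belong to the principal part, so the system is not a lower-order modification of the Einstein-Euler equations.

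In Section II, we show that the time derivatives in the energy and momentum equations are removed by the divergence of the hypermomentum equation. This holds for any matter. In Section III, we introduce the hyperfluid, eliminate the connection, and identify the initial data.

Section IV contains the main result. We state two algebraic conditions on the data, construct a symmetrizer, and prove existence, continuous dependence, and geometric uniqueness. We use the modified harmonic gauge of Kov\'acs and Reall \cite{KR}, together with their idea of separating the physical characteristics from the unphysical ones. Their treatment of the physical modes in Lovelock and Horndeski theories is perturbative in the coupling. Here we reduce the physical modes explicitly, so no unspecified smallness condition is needed.

Section V discusses the characteristic speeds, the sharpness of the conditions, and more general actions.

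\section{The Constraint Equations}

\subsubsection*{Conventions and Field Equations}

Spacetime has dimension four and signature $(-+++)$, and $\kappa>0$. We order indices as in \cite{ASZ1}. The connection is the matrix $\omega_\mu$ defined by $\nabla_\mu\partial_\beta=\omega_\mu{}^\alpha{}_\beta\partial_\alpha$. Its curvature is the matrix $\boldsymbol R_{\mu\nu}=\partial_\mu\omega_\nu-\partial_\nu\omega_\mu+[\omega_\mu,\omega_\nu]$, with entries $R_{\mu\nu}{}^\alpha{}_\beta$. The Ricci tensor, co-Ricci tensor, and torsion trace are:
\[
R_{\nu\beta}=R_{\mu\nu}{}^\mu{}_\beta,\qquad \bar R_{\nu\alpha}=g^{\mu\beta}R_{\mu\nu\alpha\beta},\qquad T_\mu=\omega_\lambda{}^\lambda{}_\mu-\omega_\mu{}^\lambda{}_\lambda .
\]
The Levi-Civita connection is $\Gamma$, and quantities built from it carry a ring. Up to normalization, the action of \cite{ASZ1} is:
\begin{equation}
I=\int\Big(\frac{\mathcal R}{2\kappa}+\chi^\mu T_\mu\Big)\vol+I_{\rm m},\qquad
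\delta I_{\rm m}=\int\Big(\tfrac12\mathcal T^{\alpha\beta}\delta g_{\alpha\beta}+\mathcal H^\lambda{}_\alpha{}^\beta\,\delta\omega_\lambda{}^\alpha{}_\beta\Big)\vol. \label{action}
\end{equation}
The multiplier $\chi$ imposes $T_\mu=0$. It also changes the source of the connection into:
\begin{equation}
\hat{\mathcal H}^{\lambda\alpha\beta}=\mathcal H^{\lambda\alpha\beta}+g^{\lambda\alpha}\chi^\beta-\chi^\lambda g^{\alpha\beta},\qquad \chi^\lambda=\tfrac13\mathcal H^{\lambda\alpha}{}_\alpha . \label{Hhat}
\end{equation}
The value of $\chi$ follows from the projective invariance of $\mathcal R$, which requires $\hat{\mathcal H}^{\lambda\alpha}{}_\alpha=0$.

Let us define the matrices $(\boldsymbol E^{\mu\nu})^\beta{}_\alpha=\delta^{[\mu}_\alpha g^{\nu]\beta}$ and $(\boldsymbol H^\lambda)^\beta{}_\alpha=\hat{\mathcal H}^\lambda{}_\alpha{}^\beta$, and the operator $\mathcal D_\mu=|g|^{-1/2}\partial_\mu|g|^{1/2}+[\omega_\mu,\cdot\,]$. Since $\mathcal R=\tr(\boldsymbol E^{\mu\nu}\boldsymbol R_{\mu\nu})$, the remaining field equations are:
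\begin{equation}
R_{(\alpha\beta)}-\tfrac12\mathcal Rg_{\alpha\beta}=\kappa\mathcal T_{\alpha\beta},\qquad \mathcal D_\mu\boldsymbol E^{\mu\nu}=\kappa\boldsymbol H^\nu. \label{field}
\end{equation}

\subsubsection*{The Energy and Momentum Constraints}

Applying $\mathcal D_\nu$ to the second equation gives $-\frac12[\boldsymbol R_{\mu\nu},\boldsymbol E^{\mu\nu}]=\kappa\mathcal D_\nu\boldsymbol H^\nu$. In components:
\begin{equation}
R_{\beta\alpha}+\bar R_{\alpha\beta}=2\kappa\,\Xi_{\beta\alpha},\qquad \Xi_{\beta\alpha}:=g_{\beta\gamma}(\mathcal D_\nu\boldsymbol H^\nu)^\gamma{}_\alpha . \label{div}
\end{equation}
Subtracting half of (\ref{div}) from the first equation of (\ref{field}), we obtain:
\begin{equation}
\tfrac12\big(R_{\alpha\beta}-\bar R_{\alpha\beta}\big)-\tfrac12\mathcal Rg_{\alpha\beta}=\kappa(\mathcal T-\Xi)_{\beta\alpha}. \label{can}
\end{equation}
This is the known passage from the metric to the canonical field equation \cite{HMMN}.

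Let $\Sigma$ be a spacelike hypersurface with metric $q$ and future unit normal $\hat n$. The hypersurface variables of \cite{ASZ1} are defined by:
\[
\nabla_i\partial_j=K_{ij}\hat n+{}^3\omega_i{}^k{}_j\partial_k,\qquad \nabla_i\hat n=\Theta_i\hat n+\mathcal K_i{}^j\partial_j .
\]
Differentiating once more, the normal part of $\boldsymbol R_{ij}\partial_k$ and the tangential part of $\boldsymbol R_{ij}\hat n$ have the components:
\begin{align*}
C_{ijk}&={}^3\nabla_iK_{jk}-{}^3\nabla_jK_{ik}+{}^3T_i{}^l{}_jK_{lk}+\Theta_iK_{jk}-\Theta_jK_{ik},\\
\bar C_{ij}{}^k&={}^3\nabla_i\mathcal K_j{}^k-{}^3\nabla_j\mathcal K_i{}^k+{}^3T_i{}^l{}_j\mathcal K_l{}^k-\Theta_i\mathcal K_j{}^k+\Theta_j\mathcal K_i{}^k .
\end{align*}
When (\ref{can}) is contracted with $n^\beta$, all terms containing $\boldsymbol R(\hat n,\partial_i)$ cancel. With the Gauss equation of \cite{ASZ1}, what remains is:
\begin{align}
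{}^3\mathcal R+(\tr K)(\tr\,\mathcal K)-K_{ij}\mathcal K^{ji}&=2\kappa(\mathcal T-\Xi)(\hat n,\hat n),\label{c1}\\
q^{jk}C_{jik}+\bar C_{ji}{}^j&=2\kappa(\mathcal T-\Xi)(\hat n,\partial_i).\label{c2}
\end{align}
The left sides contain no time derivative, lapse, or shift. Thus the time derivatives found in the energy and momentum equations are already fixed by the hypermomentum equation, through (\ref{div}). For the hyperfluid, we will see that the right sides are also determined by data on $\Sigma$.

\section{The Hyperfluid}

\subsubsection*{The Matter Action}

The fluid has a future timelike current $J=\rho u$, where $g(u,u)=-1$ and $\rho>0$ is the particle density. Its specific entropy is $s$ and its energy density is $\varepsilon(\rho,s)$. The pressure is $p=\rho\varepsilon_\rho-\varepsilon$, and the sound speed is given by $c^2=\rho\varepsilon_{\rho\rho}/\varepsilon_\rho$. Each fluid element carries a frame $e=(e^\alpha_A)$ and a specific hypermomentum $\sigma=(\sigma^\alpha{}_\beta)$. The action is:
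\begin{equation}
I_{\rm m}=\int\Big(-\varepsilon(\rho,s)+J^\lambda\,\tr\big(\sigma(\nabla_\lambda e)e^{-1}\big)\Big)\vol. \label{matter}
\end{equation}
The fields $e$ and $\sigma$ are varied freely. As usual, $\lc_\lambda J^\lambda=0$ and $J^\lambda\partial_\lambda s=0$, and the 3-form dual to $J$ and the function $s$ are varied by Lie dragging. They are held fixed when $g$ is varied. This gives:
\[
\mathcal T^{\alpha\beta}=(\varepsilon+p)u^\alpha u^\beta+pg^{\alpha\beta},\qquad \mathcal H^{\lambda\alpha\beta}=J^\lambda\sigma^{\beta\alpha},\qquad \nabla_J\sigma=0 .
\]
These are the currents and the transport law of \cite{Obukhov}. We use four frame vectors in place of three, so that the rank of $\sigma$ is unrestricted. Let us write:
\[
\sigma^{\beta\alpha}=S^{\alpha\beta}+D^{\alpha\beta},\qquad m=D^\alpha{}_\alpha,
\]
where the antisymmetric part $S$ is the spin. The symmetric part $D$ consists of the shear and the dilation $m$. If $m=0$, then $\chi=0$ and $\Xi=0$.

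\subsubsection*{Elimination of the Connection}

Put $\omega=\Gamma+L$, and let $L^\pm$ be the parts of $L_{\lambda\alpha\beta}$ that are symmetric and antisymmetric in $(\alpha,\beta)$. Up to a divergence:
\[
\mathcal R=\mathring{\mathcal R}+\sum_\pm\pm\Big(L^\pm_\lambda{}^{\lambda\beta}L^{\pm\gamma}{}_{\gamma\beta}-L^\pm_{\lambda\alpha\beta}L^{\pm\alpha\lambda\beta}\Big).
\]
The hypermomentum equation therefore says that the $\pm$ part of $\pm(g^{\lambda\alpha}L^\pm_\gamma{}^{\gamma\beta}-L^{\pm\alpha\lambda\beta})$ equals $-\kappa\hat{\mathcal H}^{\pm\lambda\alpha\beta}$. Its solution is known \cite{Iosifidis}, and can be checked by substitution:
\begin{equation}
L^{\lambda\alpha\beta}=\kappa\Big(-\hat{\mathcal H}^{\lambda\alpha\beta}+\hat{\mathcal H}^{\alpha\beta\lambda}+\hat{\mathcal H}^{\beta\lambda\alpha}+2g^{\lambda[\alpha}\hat{\mathcal H}^{\beta]}\Big)+\zeta^\lambda g^{\alpha\beta},\qquad \hat{\mathcal H}^\beta:=\hat{\mathcal H}_\gamma{}^{[\gamma\beta]}. \label{L}
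\end{equation}
This formula works on the whole 60-dimensional space of traceless sources, so the four components of $\zeta$ are the only freedom in $L$. They are fixed by $T_\mu=0$, to which they contribute $-3\zeta_\mu$.

Since $L$ and $\chi$ are uniquely determined by their own algebraic equations, we may substitute them into the action. The terms containing them take the value:
\[
\tfrac12\hat{\mathcal H}_{\lambda\alpha\beta}L^{\lambda\alpha\beta}=\tfrac\kappa2\Big(-\hat{\mathcal H}_{\lambda\alpha\beta}\hat{\mathcal H}^{\lambda\alpha\beta}+2\hat{\mathcal H}_{\lambda\alpha\beta}\hat{\mathcal H}^{\alpha\beta\lambda}+2\hat{\mathcal H}_\beta\hat{\mathcal H}^\beta\Big).
\]
Inserting (\ref{Hhat}) with $\chi=mJ/3$, we arrive at the equivalent action:
\begin{equation}
I_{\rm red}=\int\Big(\frac{\mathring{\mathcal R}}{2\kappa}+\Lambda(g,J,s,\sigma)+J^\lambda\tr(\sigma Y_\lambda)\Big)\vol,\qquad Y_\lambda=(\lc_\lambda e)e^{-1}, \label{red}
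\end{equation}
where:
\begin{equation}
\Lambda=-\varepsilon+\tfrac\kappa2A_{\alpha\beta}J^\alpha J^\beta,\qquad
A_{\alpha\beta}=\big(\tfrac12m^2-\sigma_{\gamma\delta}\sigma^{\gamma\delta}\big)g_{\alpha\beta}+2D_{\alpha\gamma}D_\beta{}^\gamma-\tfrac43mD_{\alpha\beta}. \label{Lambda}
\end{equation}

\subsubsection*{The Reduced Equations}

In the derivation of the main result, $\Lambda$ may be \emph{any} smooth scalar built algebraically from $(g,J,s,\sigma)$. At fixed $g$, we define:
\[
\delta\Lambda=w_\alpha\delta J^\alpha+\Lambda_s\delta s+\tr(\Omega\,\delta\sigma),\qquad \Psi=\Lambda-w_\alpha J^\alpha,\qquad B_{\alpha\beta}=\frac{\partial^2\Lambda}{\partial J^\alpha\partial J^\beta}.
\]
For MAGR, (\ref{Lambda}) gives:
\begin{equation}
B_{\alpha\beta}=\frac{\varepsilon+p}{\rho^2}\Big(g_{\alpha\beta}+(1-c^2)u_\alpha u_\beta\Big)+\kappa A_{\alpha\beta}. \label{B}
\end{equation}

Varying $\sigma$ and $e$ in (\ref{red}) gives $J^\lambda Y_\lambda=-\Omega$ and $\lc_J\sigma=[J^\lambda Y_\lambda,\sigma]$. The transport equations are therefore:
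\begin{equation}
\lc_\lambda J^\lambda=0,\qquad J^\lambda\partial_\lambda s=0,\qquad \lc_J\sigma=[\sigma,\Omega]. \label{transport}
\end{equation}
Lie dragging gives $J^\lambda(d\pi)_{\alpha\lambda}=\Lambda_s\partial_\alpha s$, where $\pi=w+\tr(\sigma Y)$ and $(d\pi)_{\alpha\lambda}=\partial_\alpha\pi_\lambda-\partial_\lambda\pi_\alpha$. Now use $\lc_\alpha Y_\lambda-\lc_\lambda Y_\alpha=\mathring{\boldsymbol R}_{\alpha\lambda}+[Y_\alpha,Y_\lambda]$. The commutator cancels the term $\tr(Y_\alpha\lc_J\sigma)$, and we obtain the Euler equation:
\begin{equation}
\mathcal E_\alpha:=J^\lambda\Big((dw)_{\alpha\lambda}+\tr(\sigma\mathring{\boldsymbol R}_{\alpha\lambda})\Big)-\tr(\Omega\lc_\alpha\sigma)-\Lambda_s\partial_\alpha s=0. \label{euler}
\end{equation}
Notice that (\ref{transport}) implies $J^\alpha\mathcal E_\alpha=0$, so the three spatial components of (\ref{euler}) are sufficient.

For the variation of the metric we need two relations:
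\begin{align}
J^\lambda\tr(\sigma\,\delta\Gamma_\lambda)&=\tfrac12J^\lambda D^{\alpha\beta}\lc_\lambda\delta g_{\alpha\beta}+J^\lambda S^{\alpha\beta}\lc_\beta\delta g_{\alpha\lambda},\label{dG}\\
2\,\partial\Lambda/\partial g_{\alpha\beta}&=w^\alpha J^\beta+[\sigma,\Omega]^{\beta\alpha}=w^\alpha J^\beta+\lc_J\big(S^{\alpha\beta}+D^{\alpha\beta}\big).\label{cov}
\end{align}
The first equality in (\ref{cov}) expresses the invariance of $\Lambda$ under a change of basis, and the second uses (\ref{transport}). The terms with $\lc_JD$ cancel in the variation, which leaves:
\begin{equation}
\mathring G^{\alpha\beta}=\kappa\mathcal T_{\rm eff}^{\alpha\beta},\qquad
\mathcal T_{\rm eff}^{\alpha\beta}=\Psi g^{\alpha\beta}+w^{(\alpha}J^{\beta)}-2\lc_\lambda\big(J^{(\alpha}S^{\beta)\lambda}\big). \label{einstein}
\end{equation}
Equations (\ref{transport}), (\ref{euler}), and (\ref{einstein}) form a closed system for $(g,J,s,\sigma)$. Any solution gives a solution of the original theory: $e$ is found from $\lc_Je=-\Omega e$ with any initial frame, and $\omega$ from (\ref{L}).

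\subsubsection*{The Conservation Law and the Initial Data}

Suppose only that (\ref{transport}) holds. The antisymmetric part of (\ref{cov}) then puts $\mathcal T_{\rm eff}$ in the Belinfante form, familiar from Einstein-Cartan theory \cite{HHKN}:
\[
\mathcal T_{\rm eff}^{\alpha\beta}=\Psi g^{\alpha\beta}+w^\alpha J^\beta+\lc_\lambda Z^{\lambda\alpha\beta},\qquad
Z^{\lambda\alpha\beta}=J^\lambda S^{\alpha\beta}-J^\beta S^{\alpha\lambda}-J^\alpha S^{\beta\lambda}=-Z^{\beta\alpha\lambda}.
\]
The chain rule and the first Bianchi identity give, respectively:
\begin{align*}
\partial_\alpha\Psi+\lc_Jw_\alpha&=-J^\lambda(dw)_{\alpha\lambda}+\tr(\Omega\lc_\alpha\sigma)+\Lambda_s\partial_\alpha s,\\
\lc_\beta\lc_\lambda Z^\lambda{}_\alpha{}^\beta&=\tfrac12\mathring R_{\beta\lambda\alpha\gamma}Z^{\lambda\gamma\beta}=-J^\lambda\mathring R_{\alpha\lambda\gamma\beta}S^{\gamma\beta}.
\end{align*}
Adding them, we find:
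\begin{equation}
\lc_\beta\mathcal T_{\rm eff}^{\alpha\beta}=-\mathcal E^\alpha. \label{cons}
\end{equation}

In the reduced variables, the constraints (\ref{c1})-(\ref{c2}) are the normal part of (\ref{einstein}):
\begin{equation}
\mathring G^{\alpha\beta}n_\beta=\kappa\Big(\Psi n^\alpha+(J\cdot\hat n)w^\alpha+q^\lambda_\gamma\lc_\lambda\big(n_\beta Z^{\gamma\alpha\beta}\big)\Big). \label{constraint}
\end{equation}
Here the antisymmetry of $Z$ has removed the normal derivative. Hence (\ref{constraint}) involves only $q$, the Levi-Civita extrinsic curvature $\mathring K$, and the values of $(J,s,\sigma)$ on $\Sigma$, regarded as tensors on $\mathbb R\hat n\oplus T\Sigma$. An \emph{initial data set} is a collection $(q,\mathring K,J,s,\sigma)$ that satisfies (\ref{constraint}), with $J$ future timelike.

\section{The Cauchy Problem}

\subsection{The Evolution System}

\subsubsection*{The Hyperbolicity Conditions}

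For a covector $\xi$, let $v^\alpha=S^{\alpha\beta}\xi_\beta$. We write $\xi^2$ and $v^2$ for the squares with respect to $g$. If $\xi^2\neq0$, we define a symmetric bilinear form on the 3-dimensional space $\ker\xi$:
\begin{equation}
M_\xi=\Big(B+2\kappa\frac{v^2}{\xi^2}\,g\Big)\Big|_{\ker\xi}. \label{M}
\end{equation}
Let $t$ be a time function with spacelike slices. Our conditions are:
\begin{itemize}
\item[(H1)] $M_{dt}$ is positive definite.
\item[(H2)] $M_\xi$ has signature $(-++)$ for every real $\xi\neq0$ with $\xi\cdot J=0$.
\end{itemize}
Both are open conditions on the values of $(g,J,s,\sigma)$ at a point. We will show that they make the Cauchy problem well-posed.

\subsubsection*{The Gauge}

Let $\Sigma$ be closed and orientable, with a smooth reference metric $\bar q$. On $\mathbb R\times\Sigma$ we take two auxiliary metrics $g_A=-dt^2+c_A^{-2}\bar q$, $A=1,2$. The constants $c_2>c_1>0$ will be chosen later. These metrics have the same Levi-Civita connection $\bar\Gamma$, with derivative $\bar\nabla$. Following \cite{KR}, we replace (\ref{einstein}) by:
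\begin{equation}
\mathring G^{\alpha\beta}-\kappa\mathcal T_{\rm eff}^{\alpha\beta}=g_2^{\lambda(\alpha}\lc_\lambda F^{\beta)}-\tfrac12g_2^{\alpha\beta}\lc_\lambda F^\lambda,\qquad
F^\alpha=g_1^{\mu\nu}(\Gamma-\bar\Gamma)_\mu{}^\alpha{}_\nu, \label{gauge}
\end{equation}
where $g_A^{\mu\nu}$ is the inverse of $g_A$.

\subsubsection*{The First-Order Form}

We introduce a variable $\psi_\lambda$ for $\bar\nabla_\lambda g$, and impose:
\begin{equation}
J^\lambda(\bar\nabla_\lambda g-\psi_\lambda)=0,\qquad J^\lambda(\bar\nabla_\lambda\psi_i-\bar\nabla_i\psi_\lambda)=J^\lambda[\bar\nabla_\lambda,\bar\nabla_i]g. \label{aux}
\end{equation}
The last term is algebraic in $g$. The remaining equations are (\ref{transport}), $\mathcal E_i=0$, and (\ref{gauge}). In them, $\Gamma$ is expressed through $(g,\psi)$, the curvature is computed from this expression, and the Ricci tensor is symmetrized. Every $\bar\nabla g$ that arises is replaced by $\psi$. This is a quasilinear first-order system of 71 equations for the 71 unknowns $U=(g,\psi,J,s,\sigma)$. Its principal coefficients do not depend on $\psi$.

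We will apply the standard theorem on symmetrizable hyperbolic systems \cite{Taylor}. Consider $\partial_tU=\mathsf A^i(x,U)\partial_iU+\mathsf F(x,U)$ on a closed 3-manifold, with smooth coefficients on an open set of states. Suppose that there is a positive Hermitian form, smooth in $(x,U,k)$ for $k\neq0$ and homogeneous of degree zero in $k$, for which $\mathsf A^ik_i$ is self-adjoint. Then data in $H^r$, $r>5/2$, have a unique solution in $C([-T,T];H^r)$ for some $T>0$. The time $T$ and the bound on the solution are locally uniform in the data, and higher regularity persists. Differences of solutions obey an $L^2$ estimate, so interpolation gives continuous dependence in $H^{r'}$ for $r'<r$.

\subsection{(3+1) Decomposition of the Principal Part}

\subsubsection*{The Principal Part}

Let us freeze the coefficients at a state satisfying (H1)-(H2), drop the lower-order terms, and replace derivatives by $i\xi$. We write $j=\delta J$ and $\delta\pi=\delta w+\tr(\sigma\,\delta\Gamma)$. The equations other than (\ref{gauge}) become:
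\begin{gather}
(\xi\cdot J)(\delta g,\delta s,\delta\sigma)=0,\qquad \xi\cdot j=0,\qquad (\xi\cdot J)\delta\psi_i=\xi_iJ^\lambda\delta\psi_\lambda,\label{s1}\\
(\xi\cdot J)\delta\pi_i=\xi_i\big(J^\lambda\delta\pi_\lambda-\tr(\Omega\,\delta\sigma)-\Lambda_s\delta s\big).\label{s2}
\end{gather}
We need the symbol of (\ref{gauge}) only when:
\begin{equation}
\delta g=\delta s=\delta\sigma=0,\qquad \delta\psi_\lambda=\xi_\lambda h,\qquad \delta\pi|_{\ker\xi}=0, \label{V1}
\end{equation}
for a symmetric tensor $h$. By the calculation in (\ref{dG}), the last condition reads:
\begin{equation}
\big(B(j,\cdot)+h(v,\cdot)\big)\big|_{\ker\xi}=0. \label{P1}
\end{equation}
Let $\mathsf R_{\alpha\beta}=\frac12(\xi^2h_{\alpha\beta}+\xi_\alpha\xi_\beta\tr\,h)-\xi_{(\alpha}h_{\beta)\lambda}\xi^\lambda$ and $\mathsf G=\mathsf R-\frac12g\,\tr\,\mathsf R$. The left side of (\ref{gauge}) has the symbol $-i(\mathsf G_{\alpha\beta}-2\kappa j_{(\alpha}v_{\beta)})$. Its contraction with $\xi$ vanishes, since $\xi\cdot j=\xi\cdot v=0$. Contracting the right side gives:
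\begin{equation}
g_2^{\mu\nu}\xi_\mu\xi_\nu\,\delta F=0. \label{sF}
\end{equation}
When $\delta F=0$, we are left with:
\begin{equation}
\mathsf G_{\alpha\beta}=2\kappa j_{(\alpha}v_{\beta)}. \label{P2}
\end{equation}
Equations (\ref{P1}) and (\ref{P2}) are unchanged when a pure gauge term $2\xi_{(\alpha}X_{\beta)}$ is added to $h$. Such a term contributes $g_1^{\mu\nu}\xi_\mu\xi_\nu X$ to $\delta F$.

\subsubsection*{The Slices Are Non-Characteristic}

Take $\xi=dt$, and let $\delta U$ be in the kernel of the symbol. Since $\xi\cdot J\neq0$, equations (\ref{s1})-(\ref{s2}) give (\ref{V1}), and (\ref{sF}) gives $\delta F=0$. For non-null $\xi$, the general solution of (\ref{P2}) is:
\begin{equation}
h_{\alpha\beta}=\frac{2\kappa}{\xi^2}\big(2j_{(\alpha}v_{\beta)}-(j\cdot v)g_{\alpha\beta}\big)+2\xi_{(\alpha}X_{\beta)},\qquad
h_{\alpha\beta}v^\beta=2\kappa\frac{v^2}{\xi^2}j_\alpha+(v\cdot X)\xi_\alpha . \label{hsol}
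\end{equation}
Thus (\ref{P1}) is $M_\xi j=0$. By (H1), $j=0$, and then $\delta F=0$ gives $X=0$. Therefore the system can be solved for $\partial_tU$.

\subsubsection*{The Advected and Gauge-Violating Parts}

Now fix a real spatial covector $k$, normalized to unit length. Let $\mathcal V$ be the 71-dimensional space of solutions of the frozen system with spatial dependence $e^{ik\cdot x}$. Choose an orthonormal basis with $e_0=\hat n$ and $e_3$ along $k$, and let $a,b\in\{1,2\}$. Then:
\[
\xi=(-\tau,0,0,1),\qquad \xi^2=1-\tau^2,
\]
where $\tau=i\partial_0$ is a linear operator on $\mathcal V$. Equations that are polynomial in $\tau$ are read as ordinary differential equations. The operator $i\partial_t$ is a real affine function of $\tau$, so it is enough to make $\tau$ self-adjoint. We use $(z,e_1,e_2)$, with $z=e_0+\tau e_3$, as a basis of $\ker\xi$. We also put $\tau_0=J^3/J^0\in(-1,1)$.

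By (\ref{s1})-(\ref{s2}), the quantities $\delta g,\delta s,\delta\sigma,\delta\psi_a,\delta\pi_a$ are annihilated by $\tau-\tau_0$. Let $\mathcal V_1\subset\mathcal V$ be the subspace on which they vanish. On $\mathcal V_1$, the $i=3$ equations give $\delta\psi(z)=\delta\pi(z)=0$. Hence (\ref{V1}) holds there, with $h=\delta\psi_3$.

Let $\mathcal V_2\subset\mathcal V_1$ be the subspace of solutions with $\delta F\equiv0$. By (\ref{sF}), the polynomial $g_2^{\mu\nu}\xi_\mu\xi_\nu$ annihilates $\mathcal V_1/\mathcal V_2$. On $\mathcal V_2$, both (\ref{P1}) and (\ref{P2}) hold.

\subsubsection*{The Physical Part}

Since $\xi_3=1$, we can subtract a pure gauge term from $h$, without dividing by any polynomial in $\tau$, so that $h_{3\alpha}=0$. This leaves unchanged:
\[
\theta=h_{11}+h_{22},\qquad h_+=\tfrac12(h_{11}-h_{22}),\qquad h_\times=h_{12}.
\]
After the subtraction:
\[
\mathsf G_{00}=\tfrac12\theta,\qquad \mathsf G_{0a}=\tfrac12h_{0a},\qquad \mathsf G_{ab}=\tfrac12\xi^2h_{ab}+\tfrac12\delta_{ab}(h_{00}-\xi^2\theta).
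\]
The energy, momentum, and transverse stress parts of (\ref{P2}) therefore give:
\begin{gather}
\theta=4\kappa v^0j^0,\qquad h_{0a}=-2\kappa(j^0v_a+v^0j_a),\qquad h_{00}=2\kappa(\xi^2v^0j^0+v_aj_a),\label{elim}\\
\xi^2\begin{pmatrix}h_+\\h_\times\end{pmatrix}=2\kappa\,\mathsf W^T\begin{pmatrix}j_1\\j_2\end{pmatrix},\qquad \mathsf W=\begin{pmatrix}v_1&v_2\\-v_2&v_1\end{pmatrix}.\label{TT}
\end{gather}
Notice that $v^0=S^{03}$ is independent of $\tau$, that $v_a$ is affine in $\tau$, and that $v^3=\tau v^0$. Thus $v^2=v_av_a-\xi^2(v^0)^2$. Using (\ref{elim}):
\begin{align*}
h(v,z)&=v^0h_{00}+v_ah_{0a}=-2\kappa v^2j^0,\\
h(v,e_a)&=v^0h_{0a}+v_bh_{ab}=-2\kappa(v^0)^2j_a+\mathsf W_{a1}h_++\mathsf W_{a2}h_\times .
\end{align*}
Since $j=j^0z+j_ae_a$, equations (\ref{P1}) and (\ref{TT}) say that $(h_+,h_\times,j^0,j_1,j_2)$ is annihilated by the real symmetric matrix:
\begin{equation}
\mathsf Q(\tau)=\begin{pmatrix}-\dfrac{\xi^2}{2\kappa}\mathbb I_2&0&\mathsf W^T\\[2mm]0&B(z,z)-2\kappa v^2&\mathsf b^T\\ \mathsf W&\mathsf b&\mathsf N\end{pmatrix},\qquad
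\begin{aligned}\mathsf b_a&=B(z,e_a),\\ \mathsf N_{ab}&=B_{ab}-2\kappa(v^0)^2\delta_{ab}.\end{aligned} \label{Q}
\end{equation}

The block $\mathsf N$ is independent of $\tau$. From (\ref{M}), $M_{dt}=B|_{T\Sigma}-2\kappa\sum_i(S^{0i})^2q$. Since $(v^0)^2\le\sum_i(S^{0i})^2$, condition (H1) implies $\mathsf N>0$. We can therefore eliminate $j_a$ algebraically:
\begin{equation}
\mathsf P(\tau)y=0,\qquad y=(h_+,h_\times,j^0), \label{pencil}
\end{equation}
where $\mathsf P$ is the Schur complement of $\mathsf N$ in $\mathsf Q$. Because $\mathsf W$ and $\mathsf b$ are affine in $\tau$, it has the form:
\[
\mathsf P(\tau)=\mathsf P_2(\tau-\tau_0)^2+\mathsf P_1(\tau-\tau_0)+\mathsf P_0,
\]
with real symmetric $3\times3$ coefficients.

Let $\mathcal V_3\subset\mathcal V_2$ be the subspace with $y\equiv0$. There $j=0$, and (\ref{elim}) shows that the original $h$ is pure gauge. The condition $\delta F=0$ then shows that $g_1^{\mu\nu}\xi_\mu\xi_\nu$ annihilates $\mathcal V_3$.

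\subsubsection*{Positivity of the Energy}

We now show that $\mathsf P_0<0<\mathsf P_2$. For this step, $\tau$ is a real number with $\xi^2\neq0$. Since $\mathsf W\mathsf W^T=v_av_a\mathbb I_2$ and $g(z,z)=-\xi^2$, the Schur complement of the \emph{first} block of $\mathsf Q$ is exactly $M_\xi$ in the basis $(z,e_1,e_2)$. Comparing the two ways of block-diagonalizing $\mathsf Q$, we obtain a congruence that preserves the determinant:
\begin{equation}
\mathsf P(\tau)\oplus\mathsf N\;\simeq\;\Big(-\frac{\xi^2}{2\kappa}\mathbb I_2\Big)\oplus M_\xi . \label{congr}
\end{equation}

At $\tau=\tau_0$ we have $\xi\cdot J=0$ and $\xi^2>0$. By (H2), the right side has three negative and two positive eigenvalues. Since $\mathsf N>0$, it follows that $\mathsf P_0<0$.

As $\tau\to\infty$, the matrix of $M_\xi$ in the basis $(z/\tau,e_1,e_2)$ tends to $M_{dt}>0$. Hence $\mathsf P(\tau)>0$ for large $\tau$, and $\mathsf P_2\geq0$. The terms of order $\tau^6$ in the determinant of (\ref{congr}) give $\det\mathsf P_2\det\mathsf N=(2\kappa)^{-2}\det M_{dt}>0$. Therefore $\mathsf P_2>0$.

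For a solution of (\ref{pencil}), put $y'=(\tau-\tau_0)y$ and:
\begin{equation}
\mathsf H=y'^\dagger\mathsf P_2y'-y^\dagger\mathsf P_0y. \label{energy}
\end{equation}
The operator $\tau-\tau_0$ sends $(y,y')$ to $\big(y',-\mathsf P_2^{-1}(\mathsf P_0y+\mathsf P_1y')\big)$. Multiplying its matrix on the left by the matrix of $\mathsf H$ gives the symmetric matrix $-\left(\begin{smallmatrix}0&\mathsf P_0\\ \mathsf P_0&\mathsf P_1\end{smallmatrix}\right)$. Hence $\mathsf H$ is positive definite on $\mathcal V_2/\mathcal V_3$, and $\tau$ is self-adjoint with respect to it. The same calculation shows that the six roots of $\det\mathsf P$ are real and different from $\tau_0$. Nothing in this argument requires these roots to be distinct.

\subsubsection*{The Symmetrizer}

We have found a chain of $\tau$-invariant subspaces, whose quotients are annihilated by the following polynomials:
\[
\begin{array}{c|c|c|c}
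\mathcal V/\mathcal V_1&\mathcal V_1/\mathcal V_2&\mathcal V_2/\mathcal V_3&\mathcal V_3\\ \hline
\ \tau-\tau_0\ &\ g_2^{\mu\nu}\xi_\mu\xi_\nu\ &\ \det\mathsf P(\tau)\ &\ g_1^{\mu\nu}\xi_\mu\xi_\nu\
\end{array}
\]
Restrict $(x,g,J,s,\sigma)$ to a compact neighborhood of the initial values on which (H1)-(H2) hold. There, the speeds $|\xi(\partial_t)|/|k|_{\bar q}$ belonging to $\tau_0$ and to the roots of $\det\mathsf P$ are bounded. They do not depend on $c_1$ or $c_2$. We choose $c_1$ larger than this bound, and $c_2>c_1$.

The four polynomials now have no common root in pairs. Hence $\mathcal V$ is the direct sum of four spectral subspaces. Each lies in the corresponding member of the chain and projects isomorphically onto its quotient.

Let $\Pi_0,\dots,\Pi_4$ be the spectral projectors for $\tau_0$ and for the four roots of the two gauge polynomials. These roots are real and simple, so $\tau$ acts as a real scalar on the range of each $\Pi_l$. Each root is isolated from the rest of the spectrum. Thus $\Pi_l$, being a contour integral of the resolvent, is smooth in the state and in $k$. The remaining projector $\Pi=1-\sum_l\Pi_l$ is smooth as well. Its range lies in $\mathcal V_2$ and is complementary to $\mathcal V_3$. Identifying a solution with its initial value, we define:
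\begin{equation}
\mathsf H(\Pi\,\delta U)+\sum_{l=0}^4|\Pi_l\,\delta U|^2, \label{sym}
\end{equation}
with any fixed smooth fiber norm $|\cdot|$. This form is positive definite and makes $\tau$ self-adjoint. It is smooth, because $y$, $y'$, $\mathsf P_0$, and $\mathsf P_2$ are smooth and $\mathsf H$ is unchanged by an orthogonal change of $(e_1,e_2)$. Therefore (\ref{sym}) is the required symmetrizer.

\subsection{Existence and Uniqueness}

\subsubsection*{Propagation of the Constraints}

Given an initial data set, we prescribe at $t=0$:
\[
g=-dt^2+q,\qquad \partial_tg_{ij}=2\mathring K_{ij},\qquad F^\alpha=0,\qquad \psi=\bar\nabla g .
\]
The condition $F^\alpha=0$ determines the four derivatives $\partial_tg_{0\alpha}$ uniquely. If these data are in $H^r$ with $r\ge4$, the first-order system has a local solution $U$ of class $C^2$.

By (\ref{aux}), the difference $\vartheta=\psi-\bar\nabla g$ satisfies $J^\lambda\vartheta_\lambda=0$ and $\bar\nabla_J\vartheta_i=-(\bar\nabla_iJ^\lambda)\vartheta_\lambda$. This is a linear homogeneous equation along the flow lines, so $\vartheta=0$. Hence $g$ is of class $C^3$, and (\ref{transport}), (\ref{euler}), and (\ref{gauge}) hold.

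Taking the divergence of (\ref{gauge}), and using (\ref{cons}) and the contracted Bianchi identity, we obtain:
\[
g_2^{\mu\nu}\lc_\mu\lc_\nu F^\alpha+(\text{terms linear in }F\text{ and }\lc F)=0 .
\]
At $t=0$ we have $F=0$, so the $(\alpha,0)$ component of the right side of (\ref{gauge}) is $-\frac12\partial_tF^\alpha$. The left side vanishes there by (\ref{constraint}). Thus $F$ solves a linear wave equation with zero data, and $F=0$. We conclude that (\ref{einstein}) holds. In particular, the constraints hold on every slice.

\subsubsection*{Geometric Uniqueness}

Let $(\mathcal M,g,J,s,\sigma)$ be any smooth solution inducing the given data on an embedded copy of $\Sigma$. Solve the wave map equation for $\varphi:((-T,T)\times\Sigma,g_1)\to(\mathcal M,g)$, with $\varphi$ equal to the embedding and $\partial_t\varphi=\hat n$ at $t=0$. This is a semilinear wave equation. For small $T$ it has a smooth solution, which is a diffeomorphism onto a neighborhood of $\Sigma$.

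For a diffeomorphism, the wave map equation says precisely that $\varphi^*g$ satisfies $F=0$. The pulled-back fields therefore solve our first-order system, with the initial values prescribed above. Near $t=0$ they coincide with the solution already constructed.

\subsubsection*{The Results}

We have proved the following statement.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\Sigma$ be a closed orientable 3-manifold and $r\ge4$ an integer. Consider MAGR with the hyperfluid (\ref{matter}), or more generally the action (\ref{red}) with any smooth scalar $\Lambda$. Let $q\in H^{r+1}$ and $(\mathring K,J,s,\sigma)\in H^r$ be an initial data set satisfying (H1)-(H2) at every point.}
\begin{enumerate}
\item \emph{For some $T>0$, the field equations have a solution on $[-T,T]\times\Sigma$ that induces these data, with $g\in C^0H^{r+1}\cap C^1H^r$ and $(J,s,\sigma)\in C^0H^r\cap C^1H^{r-1}$. In MAGR, the connection is given by (\ref{L}) and lies in $C^0H^r$. Smooth data give a smooth solution.}
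\item \emph{The time $T$ is uniform for nearby initial data sets. In the gauge $F=0$, the solution depends continuously on the data, in the above spaces with $r$ replaced by any $r'<r$.}
\item \emph{Any two smooth solutions $(g,J,s,\sigma)$ with the same data agree near $\Sigma$, up to a diffeomorphism that fixes $\Sigma$.}
\end{enumerate}

\subsubsection*{Existence of Admissible Data}

In MAGR, suppose that $\varepsilon+p>0$ and $0<c\le1$. By (\ref{B}), conditions (H1)-(H2) hold at $\sigma=0$. They persist when $\kappa\rho^2|\sigma|^2/(\varepsilon+p)$ is small, with no restriction on the curvature or on any gradient.

The constraints can be solved as well. Start from any smooth Einstein-Euler data $(q,\mathring K,J_0,s)$ with such an equation of state. Choose a smooth tensor $\sigma_*$ whose antisymmetric part $S_*$ is tangent to $\Sigma$ and whose symmetric part is arbitrary. Set $\sigma=-\sigma_*/(J\cdot\hat n)$. Then $n_\beta Z^{\gamma\alpha\beta}=S_*^{\alpha\gamma}$, and (\ref{constraint}) is an algebraic equation for $J$ at each point. At $\sigma_*=0$, the derivative of its right side in a direction $j$ is $\kappa$ times:
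\[
-B(J,j)\,n_\alpha+(J\cdot\hat n)B_{\alpha\beta}j^\beta+(j\cdot\hat n)w_\alpha .
\]
Suppose that this vanishes. Contraction with $J$ gives $j\cdot\hat n=0$, because $w\cdot J=-(\varepsilon+p)$. Contraction with $j$ then gives $B(j,j)=0$, so $j=0$ by (H1). By the implicit function theorem, every such $\sigma_*$ that is small in $C^1$ yields data to which the Theorem applies. By (\ref{L}), the torsion is non-zero where $S_*\neq0$. The non-metricity is non-zero where $D\ne0$, since $L^+=0$ would force $\hat{\mathcal H}^+=0$ and hence $D=0$.

\section{Discussions and Conclusions}

\subsection{The Characteristic Speeds}

The six roots of $\det\mathsf P$ describe two gravitational modes and one sound mode. They are independent of the gauge. Assume (H1)-(H2), and consider the null covector with $\tau=1$. Since $v\cdot\xi=0$, we have $v^2>0$ unless $\xi$ is a principal null direction of $S$. For $S\ne0$, there are at most two such directions.

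At $\tau=1$, the $(h_+,h_\times)$ block of $\mathsf P$ is $-\mathsf W^T\mathsf N^{-1}\mathsf W$, and $\det\mathsf W=v^2$. If $v^2>0$, then $\mathsf P(1)$ has at least two negative eigenvalues. Since $\mathsf P(\tau)>0$ for large $\tau$, at least two roots, counted with multiplicity, satisfy $\tau>1$.

Hence, \emph{wherever the spin is non-zero, at least two physical modes are faster than light in all but at most two directions.} The problem is well-posed, but its characteristics are not confined to the light cone of $g$. The effect comes from the response $j$ of the fluid to the wave, so it is absent when the sources are prescribed, as in \cite{LM}. It is also distinct from the effects of torsion on amplitude and polarization studied in \cite{Elizalde}.

\subsection{The Spin Fluid and the Bounce}

\subsubsection*{The Explicit Conditions}

Consider MAGR with $\varepsilon+p>0$, $0<c\le1$, and $D=0$. Then $[\sigma,\Omega]=0$, so the condition $D=0$ is preserved. The connection is projectively equivalent to that of Einstein-Cartan theory. Put $\ell=2\kappa\rho^2/(\varepsilon+p)$ and $\tilde v^\alpha={*S}^{\alpha\beta}\xi_\beta$. The identity $\tilde v^2=v^2-\frac12S_{\alpha\beta}S^{\alpha\beta}\xi^2$ turns (\ref{M}) into:
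\[
M_\xi=\frac{\varepsilon+p}{\rho^2}\Big(\Big(1+\ell\frac{\tilde v^2}{\xi^2}\Big)g+(1-c^2)\,u\otimes u\Big)\Big|_{\ker\xi}.
\]
Therefore (H1) is equivalent to $\frac12\ell S_{ij}S^{ij}<1$. Condition (H2) is equivalent to $c^2\xi^2+\ell\tilde v^2>0$ for all non-zero $\xi$ orthogonal to $u$. By (\ref{congr}):
\begin{equation}
\det\mathsf P\;\propto\;\big(\xi^2+\ell\tilde v^2\big)^2\,\big(c^2\xi^2-(1-c^2)(u\cdot\xi)^2+\ell\tilde v^2\big). \label{factor}
\end{equation}

At a point where $S^{\alpha\beta}u_\beta=0$, let $b^2=\frac12S_{\alpha\beta}S^{\alpha\beta}$ and $\eta=\ell b^2$. In the rest frame, $\tilde v^2=b^2(\tau^2-k_\parallel^2)$, where $k_\parallel$ is the wave number along the spin axis. The gravitational and sound modes satisfy, respectively:
\begin{equation}
\tau^2=k_\parallel^2+\frac{k_\perp^2}{1-\eta},\qquad \tau^2=\frac{(c^2-\eta)k_\parallel^2+c^2k_\perp^2}{1-\eta}. \label{disp}
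\end{equation}
On a slice orthogonal to $u$, conditions (H1)-(H2) reduce to the single inequality:
\begin{equation}
\eta=\frac{2\kappa\rho^2b^2}{\varepsilon+p}<c^2. \label{bound}
\end{equation}

\subsubsection*{Sharpness}

Let $c<1$. Take $g$ and $J$ invariant under the translations, rotations, and reflections of the $(x^1,x^2)$ planes. Let $S$ be $b$ times the unit bivector of these planes, with $b$ and $s$ constant. Then $\lc_JS=0$. The last term of (\ref{einstein}) and the curvature term of (\ref{euler}) are invariant under rotations and odd under reflections. A symmetric 2-tensor or a vector with these properties vanishes. In this class, our equations are therefore exactly the Einstein-Euler equations with:
\[
\varepsilon_{\rm eff}=\varepsilon-\kappa b^2\rho^2,\qquad c_{\rm eff}^2=\frac{c^2-\eta}{1-\eta}.
\]

The class contains the flat Friedmann solutions, which we place on a 3-torus. It also contains their scalar perturbations with wave number $k$ along $x^3$. In conformal time, the gauge-invariant Bardeen potential obeys \cite{MFB}:
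\[
\Phi''+a_1\Phi'+\big(c_{\rm eff}^2k^2+a_0\big)\Phi=0,
\]
where $a_0$ and $a_1$ are smooth and independent of $k$. In the longitudinal gauge, the other perturbations are linear in $(\Phi,\Phi')$, with coefficients polynomial in $k$.

Consider a compact time interval on which $c^2<\eta<1$. There $c_{\rm eff}^2\le-2\nu^2$ for some $\nu>0$. The ratio $\Upsilon=\Phi'/\Phi$ satisfies $\Upsilon'=-c_{\rm eff}^2k^2-a_0-a_1\Upsilon-\Upsilon^2$. For large $k$, this is positive whenever $\Upsilon=\nu k$. The solution with initial values $(\Phi,\Phi')=(1,\nu k)$ therefore grows at least as $e^{\nu k\Delta t}$, while every Sobolev norm of its data is polynomial in $k$. Hence the linearized problem admits no Sobolev estimate, with any finite loss of derivatives, in any gauge. In this sense the bound (\ref{bound}) is sharp.

For $p=c^2\varepsilon$ with constant $0<c<1$, the parameter $\eta\propto\rho^{1-c^2}$ increases during contraction. The torsion bounce \cite{Trautman} occurs at $\varepsilon_{\rm eff}=0$, where $\eta=2/(1+c^2)>1$. Every such universe thus crosses the ill-posed range before it bounces.

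\subsection{Metric-Affine $f(\mathcal R)$-Gravity}

Replace $\mathcal R$ in (\ref{action}) by $f(\mathcal R)$, on a branch with $f'>0$ and $f''\neq0$. The Lagrangian $f(\mathcal R)$ is equivalent to $\phi\mathcal R-V(\phi)$, where $V$ is the Legendre transform of $f$. Let us pass to the metric $\check g=\phi g$, keeping the 3-form dual to $J$ fixed, so that $\check\rho=\phi^{-3/2}\rho$. Neither the hypermomentum coupling in (\ref{matter}) nor the condition $T_\mu=0$ involves the metric. We therefore recover MAGR for $\check g$, with the energy density:
\[
\check\varepsilon=\phi^{-2}\Big(\varepsilon\big(\phi^{3/2}\check\rho,s\big)+\frac{V(\phi)}{2\kappa}\Big).
\]
The equation for $\phi$ is $\partial_\phi\check\varepsilon=0$. On a branch where $\partial^2_\phi\check\varepsilon\neq0$, it determines $\phi(\check\rho,s)$, and only the equation of state has changed. This mechanism is known for fluids without hypermomentum \cite{CV,AOR}. The Theorem applies, with the data and the conditions referred to $\check g$ and $\check\varepsilon$.

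One may also add to (\ref{action}) an algebraic function of the torsion and non-metricity, for example a quadratic one. Wherever $(L,\chi)$ is a non-degenerate stationary point, its elimination again gives (\ref{red}), with another $\Lambda$. The Theorem covers this case too.

\subsection{Conclusions and Further Remarks}

We have shown that the (3+1) equations of MAGR contain four constraints, (\ref{c1})-(\ref{c2}). For the unconstrained hyperfluid, these constraints propagate, and the coupled problem is locally well-posed under (H1)-(H2). Torsion and non-metricity remain algebraic functions of the matter, but the hypermomentum changes the characteristics. For aligned spin at rest, the threshold is (\ref{bound}).

Our theorem concerns closed slices filled with fluid, so free boundaries with vacuum are not covered. We have shown the conditions to be sharp only on the Friedmann family, and there at the linearized level. Hyperfluids subject to a Frenkel condition \cite{OT}, including the Weyssenhoff fluid, have different equations of motion and require a separate analysis.

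\end{document}
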